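# Pairwise blocking by division with remainder: a short correctness proof for the SHIF tableau algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Horrocks, Sattler and Tobies showed that a tableau algorithm with pairwise blocking decides satisfiability and subsumption of SHIF concepts with respect to terminologies and role hierarchies. The hard step is to turn a finite blocked tree into a model, which may have to be infinite. We replace the usual path construction by one formula. The domain is $V\times\mathbb N$, where $V$ is the set of unblocked nodes, and every edge has the form $(x,n)\to(z,kn+j)$. Division with remainder shows that $(x,n)$ has the same neighbourhood as $x$. This gives a short, self-contained proof of the whole theorem.

## 1. Introduction

### Previous work

The theorem in question is Theorem 4.5 of [1]. Its proof is sketched there, with details in Horrocks and Sattler [2], who introduced pairwise blocking. The method was extended to SHIQ in [3, 4, 5] and to hypertableaux in [6].

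These proofs obtain a model by *unravelling*. The domain is an inductively defined set of paths that jump back from blocked nodes to their blockers. In the form used in [4], a path is a sequence of pairs of nodes, because two children may have the same blocker. One then checks the conditions for each quantifier and number restriction on paths. These checks distinguish successors from predecessors and ordinary steps from jumps, and counting requires injectivity arguments. In [1–5] the result is an intermediate structure, called a tableau, which a further lemma converts into a model.

Decidability alone, even in ExpTime, has other proofs. They use automata [5], type elimination [7, 8] or linear constraints [10], after transitivity has been translated away. They concern different algorithms, so they do not prove the theorem of [1].

### What is new

The new step is Lemma 4. It defines the infinite structure in closed form and shows that every neighbourhood is copied exactly. The lemma involves no logic, and it is the only place in the soundness proof where blockers appear. The path construction, the case analyses for individual constructors, and the translations to and from tableaux are no longer needed.

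Absorbing a counting mismatch with infinitely many copies is the idea of Hilbert's hotel. Pratt-Hartmann [9] uses it when he solves counting constraints over $\mathbb N\cup\{\aleph_0\}$. I know of no earlier proof of pairwise blocking by the explicit construction given here.

The remaining ingredients are standard and follow [1, 2, 4]: termination, guiding the rules by a model, closing transitive roles, and internalising terminologies. They are proved in full below, and no outside result is used.

One rule of [1] uses a "fresh atomic concept". We take this name to be fresh for each node and role. The appendix shows that this matters: if one name is shared between applications, the algorithm is unsound.

## 2. The algorithm and the theorem

### The logic

A *role* is a role name or its inverse, with $R^{--}=R$. Some role names, together with their inverses, are declared *transitive*. A *role hierarchy* $\mathcal R$ is a finite set of inclusions $R\sqsubseteq S$. Let $\sqsubseteq^*$ be the least preorder with $R\sqsubseteq^*S$ and $R^-\sqsubseteq^*S^-$ for each such inclusion. A role $R$ is *simple* if there is no transitive $P\sqsubseteq^*R$.

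As in [1], concepts are put in negation normal form:
$$B,\quad \neg B,\quad C\sqcap C',\quad C\sqcup C',\quad \exists R.C,\quad \forall R.C,\quad {\le}1R,\quad {\ge}2R .$$
Here $B$ is a concept name, and $R$ is simple in the last two forms. The semantics is the usual one, with transitive roles denoting transitive relations. A *terminology* is a finite set of concept inclusions $C\sqsubseteq C'$.

### Completion trees

The algorithm works on a finite tree with edges directed away from the root. Each node $x$ has a set $L(x)$ of concepts, and each edge $x\to y$ has a set $L(x,y)$ of roles.

The following terms apply to any directed graph labelled in this way. Two nodes are *neighbours* if an edge with nonempty label joins them. A node $y$ is an *$R$-neighbour* of $x$ if an edge $x\to y$ carries some $S\sqsubseteq^*R$, or an edge $y\to x$ carries some $S\sqsubseteq^*R^-$.

For each node $x$ and role $R$, let $A_{x,R}$ be a fresh concept name, called a *marker*. Let $\ell(x)$ be $L(x)$ without markers and their negations. The *type* of an edge $x\to y$ is
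$$(\ell(x),\ L(x,y),\ \ell(y)).$$

- A node is *blocked* if the path from the root to it contains an edge with empty label or two edges of the same type.
- A node is *active* if it is the root, or if its parent is unblocked and its incoming edge has a nonempty label.

This is Definition 4.3 of [1] with the recursion unfolded, and "active" is called "not indirectly blocked" there. Unblocked nodes are active.

### The rules

The following rules apply at an active node $x$. The first four apply only if they add something new.

- **($\sqcap$)** If $C\sqcap C'\in L(x)$, add $C$ and $C'$ to $L(x)$.
- **($\sqcup$)** If $C\sqcup C'\in L(x)$ and neither disjunct is in $L(x)$, add one of them.
- **($\forall$)** If $\forall R.C\in L(x)$ and $y$ is an $R$-neighbour of $x$, add $C$ to $L(y)$.
- **($\forall_+$)** If $\forall R.C\in L(x)$, $P\sqsubseteq^*R$ is transitive and $y$ is a $P$-neighbour of $x$, add $\forall P.C$ to $L(y)$.
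- **($\le$)** If ${\le}1R\in L(x)$ and $x$ has distinct $R$-neighbours $y,z$, with $y$ a child of $x$, *merge $y$ into $z$*. That is, add $L(y)$ to $L(z)$. Add the roles in $L(x,y)$ to $L(x,z)$ if $z$ is a child of $x$, or their inverses to $L(z,x)$ if $z$ is its parent. Then set $L(x,y)=\emptyset$.

Two more rules apply at an unblocked node $x$.

- **($\exists$)** If $\exists R.C\in L(x)$ and no $R$-neighbour of $x$ has $C$ in its label, create a child labelled $\{C\}$, with edge label $\{R\}$.
- **($\ge$)** If ${\ge}2R\in L(x)$ and no $R$-neighbour of $x$ has $A_{x,R}$ in its label, create two children labelled $\{A_{x,R}\}$ and $\{\neg A_{x,R}\}$, both with edge label $\{R\}$.

A *clash* is a node label containing a concept name (possibly a marker) and its negation, or containing ${\ge}2R$ and ${\le}1S$ with $R\sqsubseteq^*S$. A tree is *complete* if no rule applies.

A *run* on $(D,\mathcal R)$ starts with one node labelled $\{D\}$. It applies rules in any order until the tree is complete or has a clash. The algorithm *accepts* if some run ends in a complete, clash-free tree.

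### Terminologies

Given a concept $C_0$, a terminology $\mathcal T$ and a hierarchy $\mathcal R_0$, let $C_{\mathcal T}$ be the negation normal form of the conjunction of all $\neg C\sqcup C'$ with $C\sqsubseteq C'\in\mathcal T$. If $\mathcal T$ is empty, take a tautology. With a new transitive role name $U$, the algorithm is run on
$$
\begin{aligned}
D&=C_0\sqcap C_{\mathcal T}\sqcap\forall U.C_{\mathcal T},\\
\mathcal R&=\mathcal R_0\cup\{R\sqsubseteq U,\ R^-\sqsubseteq U : R\text{ occurs in }C_0,\mathcal T\text{ or }\mathcal R_0\}.
\end{aligned}\tag{1}
$$
Simple roles stay simple, because neither $U$ nor $U^-$ lies below an input role.

> **Theorem** ([1, Theorem 4.5]).
>
> (a) The lengths of the runs on $(D,\mathcal R)$ are bounded.
>
> (b) The algorithm accepts $(D,\mathcal R)$ if and only if $D$ is satisfiable with respect to $\mathcal R$.
>
> (c) It accepts the input (1) if and only if $C_0$ is satisfiable with respect to $\mathcal T$ and $\mathcal R_0$.
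>
> Hence the algorithm decides satisfiability and subsumption of SHIF concepts with respect to terminologies and role hierarchies.

The last sentence follows from (a)–(c): each step offers finitely many choices, and $C'$ subsumes $C$ exactly when $C\sqcap\neg C'$ is unsatisfiable.

## 3. The proof

### 3.1 Termination

Call a node *dead* if its incoming edge has empty label. A dead node stays dead, because roles are added only to nonempty edge labels.

**Lemma 1.** If $x$ has an $R$-neighbour with $C$ in its label, this remains true as long as $x$ is not dead. Hence ($\exists$) and ($\ge$) are applied at most once to each concept at each node.

*Proof.* Labels only grow, except that merging a child $y$ of a node $v$ into $z$ empties the edge $v\to y$. Only $y$ and $v$ lose a neighbour. The node $y$ dies, and for $v$ the neighbour $z$ inherits the concepts and roles of $y$. ∎

**Lemma 2.** The lengths of the runs on $(D,\mathcal R)$ are bounded.

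*Proof.* Only the roles of $D$ and $\mathcal R$ and their inverses ever occur. Each member of $\ell(x)$ has the form $C$ or $\forall P.C$, with $C$ a subconcept of $D$. So there are finitely many edge types, say $N$.

A node receives children only while it is unblocked, so only if its depth is at most $N$. By Lemma 1 it receives at most two children per subconcept of $D$. This bounds the number of nodes, and hence the number of markers and the size of labels. Every step creates a node, enlarges a node label or kills a node, and none of these is ever undone. ∎

### 3.2 Satisfiable concepts are accepted

**Lemma 3.** If $D$ is satisfiable with respect to $\mathcal R$, the algorithm accepts.

*Proof.* Call a tree *realisable* if there are a model $\mathcal I$ of $\mathcal R$ and a map $\pi$ from nodes to its domain such that
$$\pi(x)\in C^{\mathcal I}\ \text{ for } C\in L(x),\qquad (\pi(x),\pi(y))\in S^{\mathcal I}\ \text{ for } S\in L(x,y).$$
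Then $(\pi(x),\pi(y))\in R^{\mathcal I}$ whenever $y$ is an $R$-neighbour of $x$. The initial tree is realisable, and realisable trees have no clash. Any applicable rule can be applied so that the tree stays realisable:

- ($\sqcap$) and ($\forall$) add true concepts. For ($\sqcup$), choose a true disjunct.
- ($\forall_+$) adds a true concept, since every $P$-successor of $\pi(y)$ is a $P$-successor, and so an $R$-successor, of $\pi(x)$.
- In ($\le$) we have $\pi(y)=\pi(z)$, so everything copied remains true.
- For ($\exists$), map the new node to a witness.
- For ($\ge$), map the new nodes to distinct $R$-successors $d_1,d_2$ of $\pi(x)$. By Lemma 1, $A_{x,R}$ has not been used before, so we may interpret it as $\{d_1\}$.

By Lemma 2 we reach a complete realisable tree. ∎

### 3.3 Removing the blocks

It is tempting to redirect each edge that enters a blocked node to its blocker $z$. But $z$ would then have some number $k$ of incoming edges where it had one, and this can violate a restriction ${\le}1R$. We therefore take copies $(z,0),(z,1),\dots$ and give each of the $k$ edges its own residue class modulo $k$.

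**Lemma 4.** Let $T$ be a completion tree and $V$ its set of unblocked nodes. Put $\ell(x,n)=\ell(x)$. There is an edge-labelled directed graph $G$ on $V\times\mathbb N$ with the following property. For every $(x,n)$, there is a bijection from the neighbours of $x$ in $T$ to the neighbours of $(x,n)$ in $G$ that preserves $\ell$ and the label and direction of the connecting edge.

*Proof.* For an active non-root node $y$, let $p(y)\in V$ be its parent. Let $y^*$ be the first node on the path from the root to $y$ whose incoming edge has the same type as that of $y$. If $y$ is unblocked, then $y^*=y$. Otherwise $y^*$ is a proper ancestor of $y$. In both cases $y^*\in V$.

For each non-root $z\in V$, list the nodes $y$ with $y^*=z$ as $y_0,\dots,y_{k-1}$, starting with $y_0=z$. For all $n\in\mathbb N$ and $0\le j<k$, draw the edge
$$\boxed{\ (p(y_j),\,n)\ \longrightarrow\ (z,\ kn+j)\ }$$
with label $L(p(y_j),y_j)$. It has the same type as the edges entering $y_j$ and $z$ in $T$.

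By construction, $(x,n)$ has one outgoing edge for each active child of $x$, of the same type as the edge to that child. Every natural number is uniquely of the form $kn+j$ with $0\le j<k$. So each copy of $z$ has exactly one incoming edge, of the same type as the edge entering $z$. Copies of the root have none.

It remains to see that the edges at a vertex lead to distinct neighbours. Outgoing edges have distinct targets, since no vertex has two incoming edges. Moreover, $G$ has no directed cycle: along an edge either the second coordinate increases, or it stays fixed, in which case $j=0$ and the first coordinate moves down the tree. So there are no loops, and the incoming neighbour is not an outgoing one. ∎

*Example.* Let $T$ be a chain $r\to a\to b\to c$ in which $b$ blocks $c$. The edges of $G$ are
$$(r,n)\to(a,n),\qquad (a,n)\to(b,2n),\qquad (b,n)\to(b,2n+1).$$

### 3.4 Accepted concepts are satisfiable

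**Lemma 5.** If a run ends in a complete, clash-free tree $T$, then $D$ is satisfiable with respect to $\mathcal R$.

*Proof.* Say that a node *has* $C$ if $C$ is in its $\ell$-label. Every unblocked node $x$ satisfies the following.

1. If $x$ has $\exists R.C$, some $R$-neighbour has $C$.
2. If $x$ has $\forall R.C$, every $R$-neighbour has $C$, and for transitive $P\sqsubseteq^*R$ every $P$-neighbour has $\forall P.C$.
3. If $x$ has ${\le}1R$, it has at most one $R$-neighbour.
4. If $x$ has ${\ge}2R$, it has at least two $R$-neighbours.

Statements 1–3 hold because no rule applies. For 4, the marker $A_{x,R}$ must occur in $T$, since ($\ge$) does not apply. So ($\ge$) was applied earlier to ${\ge}2R$ at $x$. By Lemma 1, $x$ still has $R$-neighbours whose labels contain $A_{x,R}$ and $\neg A_{x,R}$. They are distinct because there is no clash.

Statements 1–4 concern only a node and its neighbours. By Lemma 4 they hold at every vertex of $G$.

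Let $E_R$ be the set of pairs $(d,e)$ such that $e$ is an $R$-neighbour of $d$ in $G$, and let $E_R^+$ be its transitive closure. Define $\mathcal I$ on $V\times\mathbb N$ by
$$B^{\mathcal I}=\{d: d\text{ has }B\},\qquad R^{\mathcal I}=E_R\ \cup\bigcup_{P\sqsubseteq^*R,\ P\text{ transitive}}E_P^+ .$$
This respects inverses, because $E_{R^-}$ is the converse of $E_R$, and $P\sqsubseteq^*R$ is equivalent to $P^-\sqsubseteq^*R^-$. If $R\sqsubseteq^*S$, then $E_R\subseteq E_S$, and so $R^{\mathcal I}\subseteq S^{\mathcal I}$. For transitive $R$ we get $R^{\mathcal I}=E_R^+$. Thus $\mathcal I$ is a model of $\mathcal R$.

We show by induction on concepts that every vertex satisfies each concept it has. Literals and Boolean connectives are immediate, since $T$ is clash-free and complete. Existential restrictions follow from 1. Number restrictions follow from 3 and 4, because $R^{\mathcal I}=E_R$ for simple $R$.

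Finally, suppose $d$ has $\forall R.C$ and $(d,e)\in R^{\mathcal I}$. If $(d,e)\in E_R$, then $e$ has $C$ by 2. Otherwise an $E_P$-path of length at least two leads from $d$ to $e$, for some transitive $P\sqsubseteq^*R$. By 2, every vertex after $d$ on this path has $\forall P.C$, so again $e$ has $C$. By induction, $e\in C^{\mathcal I}$.

The root is unblocked and has $D$, so its copies satisfy $D$. ∎

### 3.5 Proof of the theorem

Part (a) is Lemma 2, and part (b) is Lemmas 3 and 5. For (c), it suffices by (b) to show that (1) preserves satisfiability in both directions.

A model of $\mathcal T$ and $\mathcal R_0$ with an instance of $C_0$ becomes a model of $\mathcal R$ with an instance of $D$ when $U$ is interpreted as the universal relation.

Conversely, let $\mathcal I$ be a model of $\mathcal R$ with $d\in D^{\mathcal I}$. Let $\Delta$ consist of $d$ and its $U$-successors. Every element of $\Delta$ satisfies $C_{\mathcal T}$. The input roles and their inverses are subroles of the transitive role $U$, so none of them leads out of $\Delta$. Restricting $\mathcal I$ to $\Delta$ therefore preserves the truth of all concepts over these roles. It also preserves role inclusions and transitivity. The restriction is a model of $\mathcal T$ and $\mathcal R_0$ in which $d$ satisfies $C_0$. ∎

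## 4. Remarks

1. The component of $G$ containing a copy of the root is isomorphic to the usual unravelling. The saving lies in its definition and verification: the number $n$ stores the history that a path would record, and one division recovers the predecessor.

2. Lemma 4 preserves every property of a node's labelled neighbourhood, including the number of $R$-neighbours that have a given concept. It applies unchanged to the SHIQ completion trees of [3].

3. The construction needs only that $y^*$ is unblocked and has the same incoming edge type as $y$, with $y^*=y$ for unblocked $y$. So it also works when blockers need not be ancestors, as in [6].

## Appendix. Why the marker must be fresh

This appendix is not used in the proof. The text of [1] calls the name $A$ in the ($\ge$)-rule fresh, but the displayed rule writes it without an index. We show that if $A$ is shared between nodes, even for a single role, the algorithm accepts an unsatisfiable concept.

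Take $\mathcal R=\{S\sqsubseteq R\}$, no transitive roles, and
$$
\begin{aligned}
K&={\le}1R^-\sqcap\exists S^-.B,\\
Y&={\ge}2R\sqcap{\le}1S\sqcap\forall R.K,\\
D&={\le}1Q\sqcap\exists Q.\exists S^-.Y\sqcap\exists Q.B .
\end{aligned}
$$
Suppose $d$ satisfies $Y$. Each $R$-successor of $d$ has an $S$-predecessor, which must be its unique $R$-predecessor $d$. So $d$ has two $S$-successors, a contradiction. Hence $Y$ and $D$ are unsatisfiable.

Now consider the following run with a shared name $A$. Conjunctions are decomposed as they appear.

1. Give the root two $Q$-children, $w$ with $\exists S^-.Y$ and $w'$ with $B$. Give $w$ an $S^-$-child $v$ with $Y$.
2. Apply ($\ge$) at $v$, creating $y_1$ with $A$ and $y_2$ with $\neg A$.
3. Add $K$ to $y_1$ by ($\forall$). Create the $S^-$-child of $y_1$ and merge it into $v$, using ${\le}1R^-$. Now $y_1$ is an $S$-neighbour of $v$.
4. Merge $y_1$ into $w$, using ${\le}1S$ at $v$. Merge $w$ into $w'$, using ${\le}1Q$ at the root. The subtree at $w$ is now inactive, and $L(w')$ contains $A$, $K$ and $\exists S^-.Y$.
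5. Create the two $S^-$-children of $w'$ and merge them, using ${\le}1R^-$, into a node $x$ with $Y$ and $B$.

The only $R$-neighbour of $x$ is $w'$, whose label already contains $K$ and $A$. So neither ($\forall$) nor ($\ge$) applies at $x$, and the tree is complete. It is also clash-free: no label has complementary literals, and $R\not\sqsubseteq^*S$.

Fresh markers must in turn be ignored by the blocking test. Otherwise no node would ever be blocked on the input ${\ge}2R\sqcap\forall U.({\ge}2R)$, with $R\sqsubseteq U$ and $U$ transitive. This agrees with Definition 4.3 of [1], where the labels being compared are sets of concepts from the input.
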